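\documentclass[11pt, letterpaper]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\sll}{\mathfrak{sl}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\vac}{\left|0\right>}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\tr}{tr}
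\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Hit}{Hit}

\begin{document}

\title[Gauge invariant forms and polyvector fields]{Gauge invariant forms and polyvector fields on moduli spaces of bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hitchin attached polyvector fields on the moduli space of stable $G$-bundles on a curve to the invariant alternating forms on the Lie algebra $\g$, and asked whether they generate all polyvector fields. We show that the answer is negative for every simple group of sufficiently large rank. The failure occurs on every curve of large genus, in a degree which does not depend on the curve or on its genus.

The new fields come from invariant alternating forms on the truncated current algebra $\g[z]/(z^N)$. We prove that there are at least $e^{\dim \g}$ independent forms once $N$ is of order $\log\dim\g$. We also show that the classical BRST cohomology $H^*(\sll_n[z,w]/(w^2),\sll_n)$ is not generated by single traces when $n\geq 70$, in contrast with Khan's theorems for $n=2$ and $n=\infty$.
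\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{Sec:1}

Tensor fields on moduli spaces of bundles are governed by invariant theory. Hitchin \cite{H1} obtained symmetric tensors from the invariant polynomials of a simple Lie algebra, and on the moduli stack these generate all symmetric tensors \cite{BD}. In \cite{H2}, he introduced the skew-symmetric counterpart of this construction.

Let $G$ be a connected complex simple group with Lie algebra $\g$ of rank $r$ and dimension $d$. Let $C$ be a smooth projective curve of genus $g$ with canonical bundle $K$, and let $\cM$ be the moduli space of regularly stable $G$-bundles of a fixed topological type. The cotangent space of $\cM$ at $E$ is $H^0(C,\ad E\otimes K)$. An invariant form $\omega\in(\Lambda^k\g^*)^\g$ sends $k$ cotangent vectors to a section of $K^k$, and so gives a map
\begin{equation}\label{Eqn:Hit}
H^0(C,K^k)^*\longrightarrow H^0(\cM,\Lambda^kT).
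\end{equation}
We write $\Hit=\bigoplus_p\Hit^p$ for the algebra generated by the images of these maps. Hitchin proved that its elements Schouten-commute, and asked whether every polyvector field belongs to it \cite[Section 1]{H2}.

Near the top degree a negative answer would be no surprise, since the anticanonical bundle is ample. The question is most meaningful when the degree is fixed and the genus is large, and there the evidence has been positive. The generators of $\Hit$ begin in degree three. For vector bundles of coprime rank and degree with fixed determinant, there are no vector fields by Narasimhan and Ramanan \cite{NR}, and no bivector fields for $g>4$ by Hitchin \cite{H2}. The later papers \cite{BK,H3,J} treat a conjecture concerning the injectivity of (\ref{Eqn:Hit}).

The question has a local form. By Ra\"is and Tauvel \cite{RT}, the invariant polynomials on $\g_N=\g[z]/(z^N)$ are generated by the Taylor coefficients of the invariant polynomials on $\g$. Fishel, Grojnowski and Teleman \cite{FGT} computed the corresponding higher cohomology. If polynomials are replaced by alternating forms, one obtains the classical BRST cohomology $\cH(\g)=H^*(\g[z,w]/(w^2),\g)$, a Poisson vertex algebra which appears in pure $\mathcal N=2$ gauge theory \cite{Kh1}. Khan \cite{Kh2} proved that $\cH(\sll_n)$ is generated as a differential algebra by single traces for $n=2$ and in the limit $n\to\infty$. He singled these out as the natural candidates for generators at finite $n$.

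In this paper, we answer Hitchin's question negatively for all groups of large rank. If $r$ exceeds an absolute constant, we find a degree $p=O(d\log d)$ and a bound $g_0=O(r\sqrt{\log r})$, both depending only on $\g$, such that
\[
\dim \big(H^0(\cM,\Lambda^pT)/\Hit^p\big)\geq e^{d/2}
\]
for every curve of genus $g\geq g_0$ and every topological type (Theorem \ref{Thm:main}). This includes the smooth projective moduli spaces of vector bundles with fixed determinant. The main step is the inequality
\[
\dim\Lambda(\g_N^*)^{\g_N}\geq e^{d}\qquad\text{for } N\geq \kappa\log d,
\]
which holds for every simple $\g$ with an absolute constant $\kappa$ (Theorem \ref{Thm:local}). For comparison, the semisimple Lie algebra $\g^{\oplus N}$, which degenerates to $\g_N$, has only $2^{rN}$ independent invariant forms.

Our second result concerns generators of $\cH(\g)$. Their number is at least a constant times $d/\log^2d$ (Theorem \ref{Thm:gen}), and the single traces do not generate $\cH(\sll_n)$ for $n\geq 70$ (Theorem \ref{Thm:70}).

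The proofs are by counting, and do not exhibit an explicit new field. The bound on the rank in Theorem \ref{Thm:main} is effective but very large, and we do not decide the question for groups of small rank.

Several ideas come from elsewhere. Passing from invariants of jets to tensors on $\cM$ follows \cite{BD}. Approximating a semi-infinite space by its truncations is in the spirit of Feigin and Stoyanovsky \cite{FS}. The space of invariant vectors in Section \ref{Sec:3} is a coset vertex algebra, studied for $\sll_n$ in \cite{GHKSS}. Comparing a number of gauge invariant states with a number of products of traces is familiar from large $n$ gauge theory \cite{AMMPV,CL}.

\bigskip
\centerline{\textbf{Outline of this paper}}
\medskip

Section \ref{Sec:2} contains the definitions, and attaches a polyvector field to each gauge invariant form.

In Section \ref{Sec:3}, we embed $\Lambda(\g_N^*)$ in a fermionic Fock space. We show that the Fock space has exponentially many invariant vectors, and that in a weighted count half of them lie in $\Lambda(\g_N^*)$ when $N$ is of order $\log d$.

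In Section \ref{Sec:4}, we use Brill--Noether theory to find a space of Higgs fields on which $\Hit$ is small while the new fields remain independent.

Section \ref{Sec:5} deals with generators of the BRST cohomology.

\section{Gauge invariant forms and polyvector fields}\label{Sec:2}

Let $h$ and $h^\vee\leq h$ be the Coxeter and dual Coxeter numbers of $\g$, so that $d=r(h+1)\geq r^2$. We denote the highest root by $\theta$ and normalize the invariant bilinear form by $(\theta,\theta)=2$. The irreducible $\g$-module of highest weight $\lambda$ is $V_\lambda$, and its character is $\chi_\lambda$. We write $G_c$ for the simply connected compact group corresponding to $\g$, with Haar probability measure $du$.

By the Hopf--Koszul--Samelson theorem, $(\Lambda\g^*)^\g$ is an exterior algebra on primitive forms $\omega_1,\dots,\omega_r$ of odd degrees. At most two of them have the same degree.

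\subsection{Gauge invariant forms and the classical BRST complex}

Let $\Lambda=\bigcup_N\Lambda(\g_N^*)$. This is the exterior algebra on the coordinates $b^i_j$, $1\leq i\leq d$, $j\geq0$, of the coefficients of $b(z)=\sum_j b_jz^j$. The Lie algebra $\g[z]$ acts on $\Lambda$, and the derivation $\partial b_j^i=(j+1)b^i_{j+1}$ normalizes this action.

\begin{defn}
A gauge invariant form is an element of the differential algebra $\cA=\Lambda^{\g[z]}$. We put $\cA_N=\Lambda(\g_N^*)^{\g[z]}$, and denote by $\cA_N^p$ its part of degree $p$. Thus $\cA_1\subset\cA_2\subset\cdots$ and $\cA=\bigcup_N\cA_N$.
\end{defn}

\begin{defn}
The classical BRST complex is the relative Chevalley--Eilenberg complex
\[
C^*(\g[z],\g;\Lambda)=\Lambda[\,b_j^i,\ c_m^i\mid j\geq 0,\ m\geq1\,]^\g .
\]
Its cohomology is denoted by $\cH(\g)$.
\end{defn}

Let $B$ count the letters $b$ in a monomial, and let $L$ be the sum of all lower indices. The differential preserves $B$ and $L$, and adds one letter $c$. Hence $\cH(\g)=\bigoplus\cH^j_{B,L}$, where $j$ is the number of letters $c$, and $\cH^0=\cA$. The spin of a class is $B+L$. The only structure on $\cH(\g)$ which we use is that of a supercommutative differential algebra, in which $\partial$ raises $L$ by one and preserves $j$ and $B$ (see \cite[Section 2]{Kh2}).

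\begin{ex}\label{Ex:traces}
For $\g=\sll_n$, the single traces are the classes $\tr(b_0^kc_1)$ and $\tr(b_0^k)$ with $k$ odd. The first is even, the second is odd, and both have $B=k$.
\end{ex}

\subsection{Polyvector fields on moduli spaces of bundles}

The stack of $G$-bundles on $C$ is smooth, and its connected components are indexed by $\pi_1(G)$. Fix a component, and let $\cU$ be its open substack defined by $H^0(C,\ad E)=0$. On $\cU$ we have $H^1(C,\ad E\otimes K)=0$. Therefore the spaces $H^0(C,\ad E\otimes K)$ of Higgs fields are the fibres of a vector bundle, whose dual we call $T$.

A stable bundle is regularly stable if its automorphism group is the center of $G$. For $g\geq3$ these bundles form a nonempty open substack of $\cU$ (see \cite{F}), with smooth coarse moduli space $\cM$. The center acts trivially on $T$, and $\cU$ is smooth and irreducible. Hence restriction gives an injective homomorphism
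\begin{equation}\label{Eqn:res}
H^0(\cU,\Lambda T)\hookrightarrow H^0(\cM,\Lambda T).
\end{equation}

Fix $x\in C$ and a local coordinate $z$ vanishing at $x$. A trivialization of $E$ over the divisor $Nx$, together with $dz$, gives a jet map $J:H^0(C,\ad E\otimes K)\to\g_N$.

\begin{defn}\label{Def:Px}
For $P\in\cA_N^p$, the polyvector field $P_x\in H^0(\cU,\Lambda^pT)$ is given by
\[
P_x(\Phi_1,\dots,\Phi_p)=P(J\Phi_1,\dots,J\Phi_p).
\]
\end{defn}

Two trivializations differ by an element of the connected group $G(\CC[z]/(z^N))$, which fixes $P$. In a family of bundles, trivializations exist \'etale locally on the base. So $P_x$ is a well-defined algebraic section.

\begin{rem}\label{Rem:Hit}
Evaluations at the points of any dense open subset of $C$ span $H^0(C,K^k)^*$, and $\omega\mapsto\omega_y$ is multiplicative. It follows that $\Hit$ is generated by the fields $(\omega_i)_y$, where $y$ runs over such a subset. This is the case $N=1$ of Definition \ref{Def:Px}. In particular, $\Hit$ lies in $H^0(\cU,\Lambda T)$.
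\end{rem}

\section{A lower bound for the number of gauge invariant forms}\label{Sec:3}

\subsection{The fermionic Fock space}

Consider odd generators $\psi^\pm_s(a)$, linear in $a\in\g$, with $s\in\frac12+\ZZ$ and anticommutators
\[
[\psi^+_s(a),\psi^-_{s'}(a')]=\delta_{s+s',0}\,(a,a'),\qquad [\psi^\pm_s(a),\psi^\pm_{s'}(a')]=0 .
\]
Let $F$ be the Fock module generated by a vector $\vac$ killed by all $\psi^\pm_s(a)$ with $s>0$. It is graded by energy: $\vac$ has energy $0$, and $\psi_s^\pm(a)$ lowers the energy by $s$. For dual bases $\{e_i\}$ and $\{e^i\}$ of $\g$, put
\[
a_n=\sum_{i,s}:\psi^+_{n-s}([a,e_i])\,\psi^-_s(e^i):\,,\qquad n\in\ZZ .
\]
Then
\begin{equation}\label{Eqn:comm}
[a_n,\psi^\pm_s(a')]=\psi^\pm_{s+n}([a,a']).
\end{equation}
These operators define a unitary representation of the affine Lie algebra of $\g$ at level $2h^\vee$ (see \cite{KP}). In particular $\g[z]$ acts on $F$ by $az^n\mapsto a_n$.

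For a positive integer $M$, let $F_M\subset F$ be the joint kernel of the operators $\psi^\pm_s(a)$ with $s>M$.

\begin{lem}\label{Lem:FM}
The space $F_M$ is a $\g[z]$-submodule isomorphic to $\Lambda(\g_{2M}^*)$.
\end{lem}

\begin{proof}
It is a submodule by (\ref{Eqn:comm}). It is spanned by the monomials in $\psi^\pm_{-s}(a)$, $0<s<M$, applied to $\vac$. So it is the irreducible module of the Clifford algebra generated by $\psi_s^\pm(a)$, $|s|<M$. The vectors of $F_M$ killed by all $\psi^-_s(a)$ with $s>-M$ form a line $\CC v_0$. By (\ref{Eqn:comm}) this line is stable under $\g[z]$, which acts trivially on it because $\g[z]$ is perfect.

Now $F_M$ is freely generated from $v_0$ by the anticommuting operators $\psi^+_s(e_i)$, $|s|<M$. Sending $az^j$ to $\psi^+_{j-M+1/2}(a)$ and using (\ref{Eqn:comm}), we get $\Lambda(\g_{2M})\simeq F_M$. Finally, the coefficient of $z^{2M-1}$ in $(\cdot,\cdot)$ identifies $\g_{2M}$ with its dual.
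\end{proof}

\subsection{Multiplicities in the Fock space}

Let $0<q<1$. For a graded space $V=\bigoplus_{s\geq0}V_s$, we regard $\ch V=\sum_s q^s\dim V_s$ as a real number. The series below converge because
\[
\ch F=\prod_{n\geq1}(1+q^{n-1/2})^{2d}
\]
does.

Let $\cP$ be the set of dominant integral weights $\lambda$ with $(\lambda,\theta)\leq 2h^\vee$. It contains $0$ and $\theta$. For $\lambda\in\cP$, let $\widehat V_\lambda$ be the integrable irreducible module of level $2h^\vee$ whose top space $V_\lambda$ is placed in energy $0$. By unitarity,
\begin{equation}\label{Eqn:dec}
F=\bigoplus_{\lambda\in\cP}\cS_\lambda\otimes \widehat V_\lambda,\qquad \cS_\lambda=\Hom_\g\big(V_\lambda,F^{z\g[z]}\big),
\end{equation}
where $\cS_\lambda$ is graded by the energy of $F$. Note that $\cS_0=F^{\g[z]}$.

\begin{lem}\label{Lem:pos}
For every $\lambda\in\cP$, we have $\ch\cS_\lambda\leq\dim V_\lambda\cdot\ch\cS_0$.
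\end{lem}

\begin{proof}
The Weyl--Kac character formula \cite[Chapter 10]{K} says that the graded trace of $u\in G_c$ on $\widehat V_\lambda$, multiplied by $\prod_{n\geq1}\det(1-q^n\Ad u)$, has the form
\[
\chi_\lambda(u)+\sum_{\mu}\pm q^{n_\mu}\chi_\mu(u).
\]
Here each $\mu+\rho$ is the image of $\lambda+\rho$ under a nontrivial element of the affine Weyl group acting at level $3h^\vee$. An integral weight $\mu$ lies in $\cP$ exactly when $\mu+\rho$ lies in the open fundamental alcove for this action. Hence no $\mu$ in the sum belongs to $\cP$. By (\ref{Eqn:dec}) and the orthogonality of characters,
\[
\ch\cS_\lambda=\int_{G_c}\overline{\chi_\lambda(u)}\,\prod_{n\geq1}\det(1-q^n\Ad u)\det(1+q^{n-1/2}\Ad u)^2\,du .
\]
This holds as an identity of formal series, and numerically by absolute convergence. Since $\Ad u$ is a real orthogonal matrix, every determinant in the product is positive. The lemma follows from $|\chi_\lambda(u)|\leq\dim V_\lambda$.
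\end{proof}

\begin{lem}\label{Lem:dim}
We have $\sum_{\lambda\in\cP}(\dim V_\lambda)^2\leq e^{7d}$.
\end{lem}

\begin{proof}
Let $\lambda\in\cP$ and let $\alpha$ be a positive root of height $j$. Then $(\lambda,\alpha)\leq(\lambda,\theta)\leq 2h$ and $(\rho,\alpha)\geq j/3$. All heights are less than $h$, and there are at most $r$ roots of each height. The Weyl dimension formula gives
\[
\dim V_\lambda\leq\prod_{j=1}^{h}\Big(1+\frac{6h}{j}\Big)^r=\binom{7h}{h}^r\leq(7e)^{hr}\leq e^{3d}.
\]
The coordinates of $\lambda$ in the basis of fundamental weights are at most $2h$. Therefore $|\cP|\leq(2h+1)^r\leq e^d$.
\end{proof}

The function $\vartheta(q)=\sum_{n\in\ZZ}q^{n^2/2}$ tends to infinity as $q\to1$. For the rest of this section we fix $q$, independently of $\g$, so that $\vartheta(q)\geq e^9$.

\begin{prop}\label{Prop:S0}
We have $\ch\cS_0\geq e^{2d}$.
\end{prop}

\begin{proof}
The Poincar\'e--Birkhoff--Witt theorem gives $\ch \widehat V_\lambda\leq\dim V_\lambda\prod_{n\geq1}(1-q^n)^{-d}$. Inserting this in (\ref{Eqn:dec}) and applying Lemmas \ref{Lem:pos} and \ref{Lem:dim}, we obtain
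\[
\prod_{n\geq1}(1-q^n)^d(1+q^{n-1/2})^{2d}\leq\sum_{\lambda\in\cP}\dim V_\lambda\cdot\ch\cS_\lambda\leq e^{7d}\ch\cS_0 .
\]
By the Jacobi triple product identity, the left side equals $\vartheta(q)^d\geq e^{9d}$.
\end{proof}

\subsection{Invariant vectors in a truncation of the Fock space}

An invariant vector which does not lie in $F_M$ produces an element of $\cS_\theta$ of much lower energy. This gives the following estimate.

\begin{prop}\label{Prop:depth}
For every $M\geq1$,
\[
\ch(\cS_0\cap F_M)\geq\Big(1-\frac{2d\,q^M}{1-q}\Big)\ch\cS_0 .
\]
\end{prop}

\begin{proof}
For each sign and each integer $m\geq1$, let $\cS^\pm(m)$ consist of the vectors in $\cS_0$ killed by all $\psi^\pm_s(a)$ with $s>m$. These graded subspaces increase with $m$ and exhaust $\cS_0$. Moreover, $\cS_0\cap F_M=\cS^+(M)\cap\cS^-(M)$.

For $v\in\cS^\pm(m+1)$, define $f_v:\g\to F$ by $f_v(a)=\psi^\pm_{m+1/2}(a)v$. Since $v$ is invariant, (\ref{Eqn:comm}) gives
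\[
a'_nf_v(a)=\psi^\pm_{m+n+1/2}([a',a])\,v,\qquad n\geq0 .
\]
The right side is $f_v([a',a])$ for $n=0$, and is zero for $n\geq1$. Thus $f_v\in\cS_\theta$. The map $v\mapsto f_v$ lowers the energy by $m+\frac12$, and its kernel is $\cS^\pm(m)$. By Lemma \ref{Lem:pos},
\[
\ch\big(\cS^\pm(m+1)/\cS^\pm(m)\big)\leq q^{m+1/2}\ch\cS_\theta\leq d\,q^m\ch\cS_0 .
\]
Summing over $m\geq M$ and over both signs bounds the character of $\cS_0/(\cS_0\cap F_M)$ as required.
\end{proof}

We can now prove the local result on which the rest of the paper depends.

\begin{thm}\label{Thm:local}
There is an absolute constant $\kappa\geq1$ such that, for every simple Lie algebra $\g$ and every $N\geq\kappa\log d$,
\[
\dim\cA_N\geq e^d .
\]
\end{thm}

\begin{proof}
Let $M$ be the least positive integer with $4d\,q^M\leq1-q$. Since $q$ is fixed and $d\geq3$, we have $2M\leq\kappa\log d$ for an absolute constant $\kappa\geq 1$. Energies are nonnegative, so Lemma \ref{Lem:FM} and Propositions \ref{Prop:depth} and \ref{Prop:S0} give
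\[
\dim\cA_N\geq\dim\cA_{2M}=\dim(\cS_0\cap F_M)\geq\ch(\cS_0\cap F_M)\geq\tfrac12e^{2d}\geq e^d. \qedhere
\]
\end{proof}

\section{Polyvector fields which are not generated by Hitchin's fields}\label{Sec:4}

In this section we put
\begin{equation}\label{Eqn:par}
\ell=\big\lceil\sqrt{\kappa\log d}\,\big\rceil,\qquad N=\ell^2,\qquad g_0=\ell(N+6h),
\end{equation}
and we let $C$ be any curve of genus $g\geq g_0$. The number of generators of $\Hit$ grows with $g$, so a direct comparison with $\dim\cA_N$ does not suffice. We compare the two algebras after restricting them to a special space of Higgs fields.

We use two standard facts about curves (see \cite[Chapters I and V]{ACGH}).
\begin{enumerate}[(a)]
\item If $V$ is a finite dimensional space of sections of a line bundle, then its nonzero elements vanish at a general point to the orders $0,1,\dots,\dim V-1$.
\item If $\ell\geq2$, $m\geq1$ and $g\geq\ell m$, then there is a line bundle $A$ with $h^0(A)\geq\ell$ and $h^0(K\otimes A^{-1})\geq m$. This is the Brill--Noether existence theorem of Kempf and Kleiman--Laksov in degree $g-1+\ell-m$, and it holds on every curve.
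\end{enumerate}

\subsection{A special space of Higgs fields}

\begin{lem}\label{Lem:E}
There are a bundle $E\in\cU$, an effective divisor $D$ of degree $6h$, and a trivialization of $E$ outside $D$, such that $\g\otimes\cO(-D)\subset\ad E$.
\end{lem}

\begin{proof}
Since $g\geq6h$, three applications of (a) to subspaces of $H^0(K)$ give distinct points $y_1,y_2,y_3$ such that $D=2h(y_1+y_2+y_3)$ satisfies $h^0(K(-D))=g-6h$. By the Riemann--Roch theorem, $h^0(\cO(D))=1$.

Let $\bb_1$ and $\bb_2$ be the standard Borel subalgebra and its opposite. Let $f$ be the sum of the negative simple root vectors, and put $\bb_3=e^{\ad f}\bb_1$. If an element $a$ of the Cartan subalgebra lies in $\bb_3$, then the component of height $-1$ in $e^{-\ad f}a$ vanishes. So $[f,a]=0$ and $a=0$. Hence $\bb_1\cap\bb_2\cap\bb_3=0$.

Choose regular cocharacters $\mu_i$ of $G$ whose nonnegative weight spaces in $\g$ add up to $\bb_i$. We take $\mu_2$ and $\mu_3$ conjugate to $2\rho^\vee$, and $\mu_1=2\rho^\vee+\varpi$, where $\varpi$ is zero or a dominant minuscule cocharacter. All weights of the $\mu_i$ in $\g$ have absolute value at most $2h$.

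Let $E$ be obtained from the trivial bundle by regluing at $y_i$ with $\mu_i(w_i)$, where $w_i$ is a local coordinate. Near $y_i$, the sheaf $\ad E$ is generated by the sections $w_i^{-j}a$, with $a\in\g$ of weight $j$ for $\mu_i$. The possible $\varpi$ represent all of $\pi_1(G)$, so we can give $E$ the prescribed topological type. We have
\[
\g\otimes\cO(-D)\subset\ad E\subset\g\otimes\cO(D).
\]
A global section of $\ad E$ is therefore a constant element of $\g$. It lies in each $\bb_i$, and so it is zero. Thus $E\in\cU$.
\end{proof}

By (b) with $m=N+6h$, there is a line bundle $A$ such that
\[
h^0(A)\geq\ell,\qquad h^0(K\otimes A^{-1}(-D))\geq\ell^2 .
\]
By (a), we can choose a point $x\notin D$ and sections
\[
\sigma_0,\dots,\sigma_{\ell-1}\in H^0(A),\qquad \tau_0,\dots,\tau_{\ell-1}\in H^0(K\otimes A^{-1}(-D))
\]
such that $\sigma_i$ vanishes at $x$ to order exactly $i$, and $\tau_j$ to order exactly $\ell j$. The products $\sigma_i\tau_j\in H^0(K(-D))$ vanish at $x$ to the distinct orders $0,1,\dots,N-1$. Put
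\[
W=\bigoplus_{i,j}\g\otimes\sigma_i\tau_j\subset H^0(C,\ad E\otimes K),
\]
and let $R:H^0(\cU,\Lambda T)\to\Lambda W^*$ be evaluation at $E$ followed by restriction to $W$. It is a homomorphism of graded algebras.

\begin{lem}\label{Lem:inj}
The map $\cA_N\to\Lambda W^*$, $P\mapsto R(P_x)$, is injective.
\end{lem}

\begin{proof}
By the choice of the vanishing orders, $J:W\to\g_N$ is an isomorphism. The form $R(P_x)$ is the pullback of $P$ along it.
\end{proof}

\subsection{Restriction of Hitchin's fields}

\begin{prop}\label{Prop:small}
We have $\dim R(\Hit)\leq\exp\big(\frac d2+2(8N)^{2\ell}\big)$.
\end{prop}

\begin{proof}
Let $\beta_{ij}:W\to\g$ be the coefficient of $\sigma_i\tau_j$. For $\xi,\eta\in\CC^\ell$ and a primitive form $\omega$ of degree $k$, consider the pullback
\[
\omega(\xi,\eta)=\Big(\sum_{i,j}\xi_i\eta_j\beta_{ij}\Big)^*\omega\ \in\ \Lambda^kW^* .
\]
It is a homogeneous polynomial of degree $2k$ in the $2\ell$ variables $\xi_i,\eta_j$. For $y\notin D$, after trivializing the line bundles at $y$, we have $R(\omega_y)=\omega(\sigma(y),\tau(y))$. By Remark \ref{Rem:Hit}, $R(\Hit)$ is contained in the algebra generated by the coefficients of the polynomials $\omega_1(\xi,\eta),\dots,\omega_r(\xi,\eta)$.

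Let $\nu_k$ be the number of these coefficients lying in $\Lambda^kW^*$. It is at most twice the number of monomials of degree $2k$ in $2\ell$ variables. Hence, for $0<\mu\leq1$,
\[
\sum_k\nu_ke^{-2\mu k}\leq2(1-e^{-\mu})^{-2\ell}\leq2(2/\mu)^{2\ell}.
\]
The generators are odd, and $\dim W=Nd$. So the algebra which they generate is spanned by their square-free products of degree at most $Nd$. The number of such products is at most
\[
e^{2\mu Nd}\prod_k(1+e^{-2\mu k})^{\nu_k}\leq\exp\big(2\mu Nd+2(2/\mu)^{2\ell}\big).
\]
It remains to take $\mu=1/(4N)$.
\end{proof}

This bound does not involve the genus, which leads to our main result.

\begin{thm}\label{Thm:main}
There is an absolute constant $r_0$ with the following property. Let $G$ be a connected complex simple group of rank $r\geq r_0$ and dimension $d$, and define $N$ and $g_0$ by \textup{(\ref{Eqn:par})}. Then there is an integer $p\leq Nd$, depending only on $\g$, such that
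\[
\dim\big(H^0(\cM,\Lambda^pT)/\Hit^p\big)\geq e^{d/2}
\]
for every curve of genus $g\geq g_0$ and every topological type. In particular, Hitchin's fields do not generate the algebra of polyvector fields on $\cM$.
\end{thm}

\begin{proof}
By Theorem \ref{Thm:local}, there is $p\leq Nd$, depending only on $\g$, such that $\dim\cA_N^p\geq e^d/(Nd+1)$. Since $\ell=O(\sqrt{\log d})$, we have
\[
\log\big((8N)^{2\ell}\big)=2\ell\log(8\ell^2)=o(\log d).
\]
So Proposition \ref{Prop:small} gives $\dim R(\Hit)\leq e^{2d/3}$ when $d$ exceeds an absolute constant.

Consider the linear map
\[
\cA_N^p\longrightarrow H^0(\cM,\Lambda^pT)/\Hit^p,\qquad P\mapsto P_x .
\]
If $P$ is in its kernel, then $P_x\in\Hit$ holds on all of $\cU$, by the injectivity of (\ref{Eqn:res}). Hence $R(P_x)\in R(\Hit)$. By Lemma \ref{Lem:inj}, the kernel has dimension at most $e^{2d/3}$. The image therefore has dimension at least
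\[
\frac{e^d}{Nd+1}-e^{2d/3},
\]
and this is at least $e^{d/2}$ when $d$ exceeds an absolute constant.
\end{proof}

\begin{rem}
The theorem also holds for the moduli space of stable vector bundles of rank $n>r_0$ with any fixed determinant. Indeed, projectivization maps the corresponding stack to the stack $\cU$ for $PGL_n$ by an \'etale morphism, and $\cU$ is irreducible. So all our fields are regular on the whole moduli space, and the analogue of (\ref{Eqn:res}) is injective. When the degree is prime to $n$, this moduli space is smooth and projective.
\end{rem}

\section{Generating elements of the classical BRST cohomology}\label{Sec:5}

\subsection{The number of generating elements}

\begin{thm}\label{Thm:gen}
Let $N=\lceil\kappa\log d\rceil$. Any set of homogeneous elements generating $\cA$ or $\cH(\g)$ as a differential algebra has at least $d/(8N^2)$ members. In particular, if the rank is sufficiently large, then $\cA$ is not generated by the forms $\partial^j\omega_i$.
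\end{thm}

\begin{proof}
Those generators of $\cH(\g)$ which lie in $\cH^0$ generate $\cH^0=\cA$, so it suffices to treat $\cA$. Suppose that $\cA$ has $\nu$ generators, which we may assume to have positive spin. Weight an element of spin $S$ by $e^{-\mu S}$, where $\mu>0$. Since $\partial$ raises the spin by one, the character of $\cA$ is at most
\[
\prod_{j\geq1}(1-e^{-\mu j})^{-\nu}\leq\exp\Big(\frac{\pi^2\nu}{6\mu}\Big)\leq e^{2\nu/\mu}.
\]
All spins in $\cA_N$ are at most $dN^2$. Theorem \ref{Thm:local} therefore gives $d\leq\mu dN^2+2\nu/\mu$. With $\mu=1/(2N^2)$ we obtain $\nu\geq d/(8N^2)$. For large $d$ this exceeds $\sqrt d\geq r$.
\end{proof}

\subsection{An explicit bound in type $A$}

If classes of every cohomological degree are allowed, the Euler characteristic gives a moderate bound on the rank.

Let $\g=\sll_n$, so that $d=n^2-1$. In this subsection $t=3/2$ and $q=e^{-\epsilon}$ with $\epsilon>0$. Computing the Euler characteristic on the BRST complex, we find
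\begin{equation}\label{Eqn:index}
\begin{aligned}
I(\epsilon)&:=\sum_{j,B,L}(-1)^j\,t^Bq^L\dim\cH^j_{B,L}\\
&=\int_{G_c}\prod_{m\geq1}\det(1-q^m\Ad u)\prod_{m\geq0}\det(1+tq^m\Ad u)\,du .
\end{aligned}
\end{equation}
The series converges absolutely. The integrand is nonnegative because $\Ad u\in SO(d)$.

\begin{lem}\label{Lem:lower}
We have
\[
\liminf_{\epsilon\to0}\ \epsilon\log I(\epsilon)\geq\frac d2\log^2t+\frac{(n-1)(n-8)}{12}.
\]
\end{lem}

\begin{proof}
On the dense open set where $-1$ is not an eigenvalue of $\Ad u$, the logarithm of the integrand, multiplied by $\epsilon$, converges locally uniformly to
\[
V(u)=\int_0^\infty\big(\log\det(1-e^{-s}\Ad u)+\log\det(1+te^{-s}\Ad u)\big)\,ds .
\]
Expand the logarithms, using $\det(1+y\Ad u)=y^d\det(1+y^{-1}\Ad u)$ when $y>1$. This gives
\[
V(u)=\frac d2\log^2t+\sum_{k\geq1}\frac{\gamma_k}{k^2}\big(|\tr u^k|^2-1\big),\qquad \gamma_k=-1+(-1)^{k+1}(2-t^{-k}).
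\]
So $V$ is continuous. As the integrand in (\ref{Eqn:index}) is nonnegative, the lower limit is at least $\max V$.

The function $V$ is unchanged when $u$ is multiplied by a unit scalar, so we may average it over diagonal unitary matrices. Let their entries $e^{i\phi}$ be independent with density $(1+\cos\phi)/2\pi$. The mean of $|\tr u^k|^2-1$ is $n-1+\delta_{k,1}\,n(n-1)/4$. Moreover,
\[
\gamma_1=\frac13,\qquad\sum_{k\geq1}\frac{\gamma_k}{k^2}=\sum_{k\geq1}\frac{(-1/t)^k}{k^2}\geq-\frac23 .
\]
Thus $\max V\geq\frac d2\log^2t+\frac1{12}n(n-1)-\frac23(n-1)$.
\end{proof}

\begin{thm}\label{Thm:70}
For $n\geq70$, the differential algebra $\cH(\sll_n)$ is not generated by the single traces of Example \ref{Ex:traces}.
\end{thm}

\begin{proof}
Suppose that it is. For $\mu,\eta>0$, we then have
\[
\sum_{B,L}e^{-\mu B-\eta L}\dim\cH_{B,L}\leq\prod_{k\text{ odd}}\ \prod_{j\geq0}\frac{1+e^{-\mu k-\eta j}}{1-e^{-\mu k-\eta j}} .
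\]
The logarithm of the right side is
\[
\sum_{m\text{ odd}}\frac1{m\sinh(m\mu)(1-e^{-m\eta})}\leq\sum_{m\text{ odd}}\frac1{m^2\mu}\Big(1+\frac1{m\eta}\Big)\leq\frac2\mu+\frac{1.06}{\mu\eta}.
\]
Taking $\mu=0.05$ and $\eta=0.18\,\epsilon$, we get
\[
\dim\cH_{B,L}\leq\exp\big(0.05B+0.18\,\epsilon L+40+118/\epsilon\big).
\]
There are only $d$ odd letters $b_j^i$ for each $j$. So $\cH_{B,L}=0$ unless
\[
L\geq\sum_{i=0}^{B-1}\lfloor i/d\rfloor\geq \frac{B^2}{2d}-B.
\]
Summing first over $L$, we obtain
\[
I(\epsilon)\leq\frac{e^{40+118/\epsilon}}{1-e^{-0.82\epsilon}}\sum_{B\geq0}\exp\Big((\log t+0.05)B-0.82\,\epsilon\Big(\frac{B^2}{2d}-B\Big)\Big).
\]
The last sum is Gaussian, and $\log t=0.4054\ldots$, so
\[
\limsup_{\epsilon\to0}\ \epsilon\log I(\epsilon)\leq118+\frac{d(\log t+0.05)^2}{1.64}\leq118+\frac d2\log^2t+0.045\,d .
\]
Together with Lemma \ref{Lem:lower}, this gives
\[
\frac{(n-1)(n-8)}{12}\leq118+0.045\,(n^2-1).
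\]
For $n=70$ the left side is $356.5$ and the right side is less than $339$. Their difference increases for $n\geq70$, so we have a contradiction.
\end{proof}

\end{document}
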